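\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ov}{\overline}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{On the subgroups of finitely generated self-similar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{self-similarity, $p$-adic tree, embedding theorems, finite $p$-groups, virtual endomorphisms}

\begin{abstract}
We determine the finitely generated groups that embed in a finitely generated self-similar group: they are exactly those with a faithful computable action on a regular rooted tree.
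Moreover, each tree carries a single finitely generated self-similar group that contains all the finitely generated groups with such an action on it.
In particular, every finitely presented residually $p$ group embeds in a finitely generated self-similar group on the $p$-adic tree, and mapping class groups, $\Out(F_n)$ and all finitely generated linear groups are direct factors of finitely generated self-similar groups.
We also prove a finite counterpart: every finite $p$-group embeds in a self-similar finite $p$-group with at most $120$ generators.
\end{abstract}

\maketitle

\section{Introduction}

Many of the best known groups acting on rooted trees are given by a finite table, which says how each generator permutes the first level, and which expresses its sections there as words in the generators.
The groups defined by such tables are exactly the finitely generated \emph{self-similar\/} groups, also known as functionally recursive groups \cite{bru-sid1}.
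(The definitions are recalled in Section 2.)
A basic problem of the theory is to find out which abstract groups can be obtained in this way, either as the whole group or as a subgroup.

This problem has been studied one family of groups at a time.
Brunner and Sidki \cite{bru-sid2} embedded $\GL_n(\Z)$ in a group generated by a finite automaton, and Zaremsky \cite{zar} embedded every finitely generated subgroup of $\GL_n(\mathbb{Q})$ in a finitely presented self-similar group.
Recent work deals with generalized Baumslag--Solitar groups \cite{koc} and with permutational wreath products \cite{ADO}.
In the opposite direction, there are obstructions to self-similarity for nilpotent groups \cite{ber-sid}, metabelian groups \cite{koc-lui} and $p$-adic analytic groups \cite{nos-sno,wei-zal}.
\v{S}uni\'c \cite{sun} asked which finite $p$-groups are self-similar on the $p$-adic tree.
Babai, Fathalikhani, Fern\'andez-Alcober and Vannacci \cite{BFFV} proved that only finitely many of them have a given rank, and Dantas and de Melo \cite{dan-mel} found restrictions on their exponent.

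In this paper we solve the embedding problem for all finitely generated groups.
Let $P$ be a transitive group of permutations of a finite set $X$ with $m\ge 2$ elements.
We write $W(P)$ for the group of automorphisms of the $m$-adic tree $X^*$ that act as an element of $P$ at every vertex, and $W_n(P)$ for the $n$-fold iterated wreath product of $P$.
The two main cases are $P=\Sym(X)$, which gives the full automorphism group of the tree, and $P=C_p$, which gives a Sylow pro-$p$ subgroup of the automorphism group of the $p$-adic tree.
Let $\CC(P)$ be the class of finite groups that embed in some $W_n(P)$; thus $\CC(C_p)$ is the class of finite $p$-groups.
Adapting the terminology of Rauzy \cite{rau}, we call a finitely generated group $G$ \emph{effectively residually\/} $\CC(P)$ if some algorithm lists homomorphisms from $G$ to groups $W_n(P)$ whose kernels have trivial intersection.
Here a homomorphism is given by $n$ and by the images of a fixed finite generating set.

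\begin{thmA}
There exists a finitely generated self-similar subgroup $U$ of $W(P)$ such that the following are equivalent for every finitely generated group $G$:
\begin{enumerate}
\item $G$ embeds in a finitely generated self-similar subgroup of $W(P)$.
\item $G$ is isomorphic to a subgroup of $W(P)$ whose elements are computable maps $X^*\to X^*$.
\item $G$ is effectively residually $\CC(P)$.
\item $G$ embeds in $U$.
\end{enumerate}
\end{thmA}

This is an analogue for self-similar groups of Higman's embedding theorem and of his universal finitely presented group \cite{hig}.
Some condition like computability is unavoidable, because there are only countably many finite tables, whereas uncountably many finitely generated groups act faithfully on the binary tree \cite{gri}.
For finitely presented groups, however, the condition is automatic.
Hence a finitely presented group embeds in a finitely generated self-similar group if and only if it acts faithfully on a regular rooted tree, and for $P=C_p$ the group $U$ contains every finitely presented residually $p$ group.

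Theorem A applies to mapping class groups, $\Aut(F_n)$, $\Out(F_n)$, compact $3$-manifold groups and finitely generated linear groups over any field (Corollary \ref{examples}).
It also settles the question of which finitely generated groups are self-similar up to direct factors: every group $G$ as in the theorem is a direct factor of a finitely generated self-similar group that is transitive on the first level (Corollary \ref{factor}).

Our second main result concerns finite $p$-groups, for which `self-similar' always refers to the $p$-adic tree.
It is shown in \cite{BFFV} that the order of a self-similar finite $p$-group is bounded in terms of $p$, the number of generators and the nilpotency class, and that the number of generators cannot be omitted.
One may ask whether the class can be omitted, which would leave only finitely many self-similar finite $p$-groups with a given number of generators.
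The groups $W_n(C_p)$ do not decide this, since they need $n$ generators.
We show that a bound on the number of generators, if large enough, places no restriction at all on the subgroups.

\begin{thmB}
For every prime $p$, every finite $p$-group embeds in a self-similar finite $p$-group with at most $120$ generators.
\end{thmB}

The work closest to Theorem A is that of Bartholdi and Mitrofanov \cite{bar-mit}, who simulated Minsky machines in order to show that a finitely generated self-similar group can have unsolvable word problem (see also Gillibert \cite{gil} for the order problem).
We borrow two ideas from \cite{bar-mit}: the memory of a machine is stored in a conjugating element, and a commutator is used to discard what happens away from a prescribed set of vertices.
For an embedding theorem one has to control all the relations of a group, and for this we make the machine write down finite quotients of $G$ along the path of its own computation.
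We also use the encoding of Turing machines by pairs of integers, as in \cite{aan-coh}, and a wreath product construction of B.\,H.~Neumann and H.~Neumann \cite{neu-neu}, which was adapted to residually finite groups by Wilson \cite{wil}.
Theorem B is proved by a separate, explicit construction.

\vspace{10pt}

\noindent
\textit{Notation.\/}
Automorphisms act on the left, and $[x,y]=xyx^{-1}y^{-1}$.
We write $d(G)$ for the least number of generators of $G$.
In a wreath product $H\wr K$ the top group is $K$, and it acts regularly unless another action is indicated.

\section{Preliminaries}

The vertices of the $m$-adic tree are the words in $X^*$, and those of length $n$ form its $n$th level $X^n$.
If $g$ is an automorphism of the tree and $u\in X^*$, the \emph{section\/} $g_u$ is the automorphism determined by $g(uv)=g(u)g_u(v)$.
Sections satisfy
\begin{equation}
\label{cocycle}
(gh)_u=g_{h(u)}h_u.
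\end{equation}
A group of automorphisms is \emph{self-similar\/} if it contains all sections of its elements.
By (\ref{cocycle}), it is enough to check this for the sections of a generating set at the first level.
The group $W(P)$ consists of the automorphisms all of whose sections act on $X$ as elements of $P$.
We identify $W_n(P)$ with the subgroup of those whose sections at level $n$ are trivial.

A \emph{virtual endomorphism\/} of a group $G$ is a homomorphism $\phi\colon H\to G$ defined on a subgroup of finite index.
It is \emph{simple\/} if no non-trivial normal subgroup $N$ of $G$ satisfies $N\le H$ and $\phi(N)\le N$.
A group has a faithful self-similar action on the $m$-adic tree which is transitive on the first level if and only if it has a simple virtual endomorphism with $|G:H|=m$.
Given the action, one can take $H=\Stab_G(x)$ and $\phi(h)=h_x$ for any $x\in X$.
See \cite[Chapter 2]{nek}.

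The definition of $\CC(P)$ makes sense for every finite permutation group $P$, and transitivity is not needed in the first lemma.

\begin{lem}
\label{class}
Let $P$ be any group of permutations of a finite set $X$.
Then the following hold:
\begin{enumerate}
\item Every group in $\CC(P)$ embeds in some $W_n(P)$ with a regular orbit on $X^n$.
\item The class $\CC(P)$ is closed under subgroups and extensions.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E\le W_n(P)$ and $\Omega=X^n$.
The diagonal action on $\Omega^{|\Omega|}$ embeds $E$ in $W_{n|\Omega|}(P)$, and a tuple listing all points of $\Omega$ has trivial stabilizer.
This proves (1).
Now $W_{n+n'}(P)$ is the wreath product of $W_{n'}(P)$ by $W_n(P)$ with respect to the action on $X^n$.
It follows from (1) that $E_1\wr E_2\in\CC(P)$ whenever $E_1,E_2\in\CC(P)$.
This wreath product contains every extension of $E_1$ by $E_2$, by the Kaloujnine--Krasner theorem.
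\end{proof}

From now until the end of Section 3, $P$ is transitive, $m\ge 2$, and $q$ is a fixed prime divisor of $|P|$.
By Lemma \ref{class}, the class $\CC(P)$ contains every finite abelian group whose order involves only primes dividing $|P|$.
The next lemma is a finite version of the construction in \cite{neu-neu,wil}.

\begin{lem}
\label{commutators}
Let $Q\in\CC(P)$.
Then the following hold:
\begin{enumerate}
\item $Q$ embeds in a group $Q_1\in\CC(P)$ having an element $c$ such that every element of $Q$ is of the form $[x,c]$ with $x\in Q_1$.
\item Let $g_1,g_2,\ldots$ be elements of $Q$, with $g_j=1$ for $j>J$.
Then $Q$ embeds in a group $E\in\CC(P)$ having elements $f$ and $t$ such that
\[
g_j=[\,t^{-q^{2j}}f\,t^{q^{2j}},\,f\,]
\quad\text{for every $j\ge 1$.}
\]
\end{enumerate}
Both constructions are effective.
\end{lem}

\begin{proof}
We regard the base group of a wreath product by a cyclic group of order $e$ as a group of functions on $\Z/e\Z$, on which a generator $c$ of the top group acts by $(cxc^{-1})(i)=x(i-1)$.

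(1) Let $e$ be the exponent of $Q$, put $Q_1=Q\wr\langle c\rangle$ with $c$ of order $e$, and identify $Q$ with the constant functions.
If $x(i)=g^i$, then $[x,c]=g$.

(2) Write $g_j=[x_j,c]$ in $Q_1$ for $j\le J$.
Put $E=Q_1\wr\langle t\rangle$ with $t$ of order $q^{2J+2}$, and identify $Q_1$ with the functions supported at $0$.
Define $f$ by $f(0)=c$, $f(q^{2j})=x_j$ for $1\le j\le J$, and $f(i)=1$ elsewhere.
If $j>J$, then $t^{q^{2j}}=1$ and the commutator in the statement is trivial.
If $j\le J$, its value at $i$ is $[f(i+q^{2j}),f(i)]$.
This equals $g_j$ for $i=0$.
It is trivial for $i\ne 0$, because for $1\le l\le J$ the sum $q^{2l}+q^{2j}$ is less than $q^{2J+2}$ and is not a power of $q^2$.
\end{proof}

The following observation allows us to treat several levels of the tree as a single one.

\begin{lem}
\label{blocks}
Let $S$ be a finite subset of $W(P)$ and let $k\ge 1$.
If the sections of the elements of $S$ at level $k$ lie in $\langle S\rangle$, then $S$ is contained in a finitely generated self-similar subgroup of $W(P)$.
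\end{lem}

\begin{proof}
Consider the group generated by the sections $s_u$ with $s\in S$ and $|u|<k$.
A first-level section of one of these generators is either another generator or an element of $\langle S\rangle$.
\end{proof}

We also need a fixed group in which all the groups of $\CC(P)$ can be written down.
It is obtained by a standard argument from the theory of branch groups (compare \cite{BGS}).

\begin{pro}
\label{B}
There exist a finitely generated self-similar subgroup $B$ of $W(P)$ which is transitive on $X$, a subgroup $B_0\le B$, and a commutator $\beta=[\beta_1,\beta_2]$ of two elements of $B$, such that:
\begin{enumerate}
\item $B_0$ commutes with $\beta B_0\beta^{-1}$.
\item Every $E\in\CC(P)$ embeds in $B_0$.
Furthermore, from the multiplication table of $E$ one can compute words in the generators of $B$ which define such an embedding.
\end{enumerate}
\end{pro}

\begin{proof}
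By Lemma \ref{commutators}(1), there is $\ell\ge 2$ such that the derived subgroup of $A=W_\ell(P)$ contains a copy of $P$.
The group $A$ is transitive on $X^\ell$.
Fix $v,w\in X^\ell$ with different first letters.
For $a\in A$, let $d_a$ be the automorphism that fixes $X^\ell$ pointwise and has section $d_a$ at $v$, section $a$ at $w$, and trivial sections at the other vertices of $X^\ell$.
Let $C$ be generated by the set $\Sigma$ of all $a$ and $d_a$ with $a\in A$.
The elements of $\Sigma$ have only finitely many sections altogether, and we let $B$ be the self-similar group generated by these sections.

Write $u*g$ for the automorphism that acts as $g$ below the vertex $u$ and trivially elsewhere.
We claim that $v*C'\le C'$.
For every $s\in\Sigma$, there is a conjugate $\tilde s$ of some $d_a$ by an element of $A$ whose section at $v$ is $s$, and whose other sections at level $\ell$ are trivial except possibly at one vertex $w_s$.
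The first letter of $w_s$ differs from that of $v$.
Since $\ell\ge 2$, the stabilizer of $v$ in $A$ moves $w_s$.
So, given $s,s'\in\Sigma$, we can choose $\tilde s$ and $\tilde s'$ with $w_s\ne w_{s'}$, and then $[\tilde s,\tilde s']=v*[s,s']$.
Since $\tilde s(v*g)\tilde s^{-1}=v*(sgs^{-1})$, and $C'$ is the normal closure in $C$ of the commutators $[s,s']$, the claim follows.

By conjugating by $A$ and iterating, we get $u*A'\le C'$ for every word $u$ whose length is divisible by $\ell$.
Thus $C'$ contains all iterated wreath products of the permutation group $A'\le\Sym(X^\ell)$.
Since $P\in\CC(A')$, Lemma \ref{class} gives $\CC(P)\subseteq\CC(A')$.
Hence every group in $\CC(P)$ embeds in $C'$, and so in $v*C'$.

Let $B_0$ consist of the elements of $B$ of the form $v*g$.
Since $A$ is non-abelian and transitive on $X^\ell$, some commutator $\beta$ of two elements of $A$ moves $v$, and then (1) holds.
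Finally, $B$ is generated by a finite automaton.
So a word in its generators has only finitely many sections, which can be listed, and we can decide whether the word is trivial and whether it lies in $B_0$.
An embedding of $E$ in $B_0$ exists, and therefore it can be found by exhaustive search.
\end{proof}

\section{Finitely generated groups}

In this section we prove Theorem A.
We keep the groups $B$ and $B_0$ and the elements $\beta_1$, $\beta_2$ and $\beta$ of Proposition \ref{B}.

We start by fixing a model of computation.
A \emph{machine\/} consists of a power $M>1$ of $q$, a finite set $K$ of states with an initial state $\kappa_0$, and the following data.
Put $D=\{0,\ldots,M-1\}^2$, and call $I=K\times D$ the set of \emph{instructions\/}.
For every $\iota\in I$ we are given a state $\delta(\iota)$, a $2\times 2$ integer matrix $L_\iota$, and a vector $c_\iota\in\Z^2$.
The \emph{run\/} of the machine is the sequence $(\kappa_s,z_s)_{s\ge 0}$ in $K\times\Z^2$ defined by $z_0=0$ and
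\begin{equation}
\label{run}
\kappa_{s+1}=\delta(\iota_s),
\qquad
z_{s+1}=L_{\iota_s}z_s'+c_{\iota_s},
\end{equation}
where $z_s=r_s+Mz_s'$ with $r_s\in D$ and $z_s'\in\Z^2$, and $\iota_s=(\kappa_s,r_s)$.

\begin{lem}
\label{machine}
Let $(f_n)_{n\ge 1}$ and $(t_n)_{n\ge 1}$ be sequences in $B$, and assume that words representing $f_n$ and $t_n$ can be computed from $n$.
Then there exist a machine, a set of states $K_*\subseteq K$, and maps $\lambda_1,\lambda_2\colon K\to B$ with the following property.
The run visits $K_*$ at infinitely many times $s_1<s_2<\cdots$, and
\[
\lambda_1(\kappa_0)\cdots\lambda_1(\kappa_{s_n-1})=f_n,
\qquad
\lambda_2(\kappa_0)\cdots\lambda_2(\kappa_{s_n-1})=t_n
\]
for every $n\ge 1$.
\end{lem}

\begin{proof}
Put $f_0=t_0=1$.
Take a Turing machine with one two-way infinite tape that starts on the blank tape and does the following for $n=1,2,\ldots$ in turn.
It computes words for $f_{n-1}^{-1}f_n$ and $t_{n-1}^{-1}t_n$.
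It announces the letters of the first word, and then those of the second, by passing through states reserved for this purpose, one for each letter and each of the two words.
Then it passes once through a special state, which is the only element of $K_*$.
Let $\lambda_i(\kappa)$ be the letter of the $i$th word announced by $\kappa$, and put $\lambda_i(\kappa)=1$ if there is none.

Choose $M$ so large that the tape symbols can be taken among $0,\ldots,M-1$, with $0$ as the blank, and define the transitions arbitrarily on unused symbols.
We encode the tape by a vector $z\in\Z^2$.
The digits in base $M$ of the first coordinate, starting with the least significant one, are the symbols to the left of the head, read outwards.
Those of the second coordinate are the scanned symbol and the symbols to its right.
Write $z=(r_1,r_2)+M(y_1,y_2)$ with $(r_1,r_2)\in D$.
The state and $r_2$ determine the next state, the symbol $\sigma$ to be written, and the direction of the move.
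The new vector is
\[
(M^2y_1+Mr_1+\sigma,\ y_2)
\quad\text{or}\quad
(y_1,\ M^2y_2+M\sigma+r_1),
\]
according as the head moves right or left.
Both have the form required in (\ref{run}).
\end{proof}

The following proposition is the main step in the proof of Theorem A.

\begin{pro}
\label{realization}
For every $n\ge 1$, let $Q_n\in\CC(P)$, and let $g_{1,n},g_{2,n},\ldots$ be elements of $Q_n$ with $g_{j,n}=1$ for $j>J_n$.
Assume that the multiplication table of $Q_n$, the number $J_n$ and the elements $g_{j,n}$ with $j\le J_n$ can be computed from $n$.
Put $g_j=(g_{j,n})_{n\ge 1}\in\prod_n Q_n$.
Then $\langle g_1,g_2,\ldots\rangle$ embeds in a finitely generated self-similar subgroup of $W(P)$ which is transitive on $X$.
\end{pro}

\begin{proof}
By Lemma \ref{commutators} and Proposition \ref{B}, we may assume that every $Q_n$ is a subgroup of $B_0$, and we can compute words for elements $f_n,t_n\in B_0$ such that
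\begin{equation}
\label{gjn}
g_{j,n}=[\,t_n^{-q^{2j}}f_n\,t_n^{q^{2j}},\,f_n\,]
\quad\text{for all $j,n\ge 1$.}
\end{equation}
Fix a machine for these two sequences as in Lemma \ref{machine}.

\smallskip

\textit{Step 1: an action of $\Z^2$.\/}
By Lemma \ref{class}, the group $(\Z/M\Z)^2$ embeds in some $W_{k_1}(P)$ with a regular orbit on $X^{k_1}$.
Choose $k_0$ with $m^{k_0}>|I|$, and assign a different vertex of level $k_0$ to each instruction.
Let $(\Z/M\Z)^2$ act through this embedding below each of these vertices, and trivially elsewhere.
Put $k=k_0+k_1$.
We have obtained a homomorphism $\Z^2\to W_k(P)$ with the following properties.
There is an invariant subset $Y$ of $X^k$, which we identify with $I\times D$, on which $z$ acts by adding $z$ modulo $M$ to the component in $D$.
There is also a vertex $\#\in X^k\smallsetminus Y$ which is fixed by $\Z^2$.

For $z\in\Z^2$, define $\alpha(z)\in W(P)$ recursively as follows.
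It acts on $X^k$ as $z$ does, its sections at the vertices of $X^k\smallsetminus Y$ are trivial, and
\[
\alpha(z)_{(\iota,d)}=\alpha(L_\iota z'),
\quad\text{where $z+d=d'+Mz'$ with $d'\in D$.}
\]
If $z+d=d'+Mz'$ and $y+d'=d''+My'$, then $y+z+d=d''+M(y'+z')$.
So (\ref{cocycle}) and induction on the level show that $\alpha(y)\alpha(z)=\alpha(y+z)$.

\smallskip

\textit{Step 2: a group of functions.\/}
Let $\FF$ be the group of all functions $Y^*\to B$ under pointwise multiplication.
The vertices $v\#$ with $v\in Y^*$ are pairwise incomparable.
Hence we can regard $\FF$ as a subgroup of $W(P)$, by letting $F$ act as $F(v)$ below $v\#$ for every $v\in Y^*$, and trivially elsewhere.
The section of $F$ at a vertex $y\in Y$ is the function $v\mapsto F(yv)$, its section at $\#$ is $F(\varnothing)$, and its other sections at level $k$ are trivial.
For $b\in B$, we denote by $\ov b$ the constant function with value $b$.

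Put $F^z=\alpha(z)^{-1}F\alpha(z)$.
The automorphism $\alpha(z)$ preserves $Y^*$, and it sends $v\#w$ to $\alpha(z)(v)\#w$ for all $v\in Y^*$ and $w\in X^*$.
Therefore $F^z$ is the function $v\mapsto F(\alpha(z)(v))$.
In particular $F^z(\varnothing)=F(\varnothing)$, and constant functions commute with $\alpha(z)$.
If $z=r+Mz'$ with $r\in D$, then (\ref{cocycle}) gives
\begin{equation}
\label{reading}
(F^z)_{(\iota,0)}=\big(F_{(\iota,r)}\big)^{L_\iota z'}.
\end{equation}

\smallskip

\textit{Step 3: simulating the machine.\/}
Given two maps $\lambda,\omega\colon K\to B$, we define functions $F_\kappa\in\FF$ for all $\kappa\in K$ simultaneously, by induction on the length of the argument:
\[
F_\kappa(\varnothing)=\omega(\kappa),
\qquad
(F_\kappa)_{(\iota,d)}=
\begin{cases}
\ov{\lambda(\kappa)}\,\big(F_{\delta(\iota)}\big)^{c_\iota}, & \text{if $\iota=(\kappa,d)$,}\\
1, & \text{otherwise.}
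\end{cases}
\]
By (\ref{reading}) and (\ref{run}), the section of $(F_{\kappa_s})^{z_s}$ at $(\iota,0)$ is
$\ov{\lambda(\kappa_s)}\,(F_{\kappa_{s+1}})^{z_{s+1}}$ if $\iota=\iota_s$, and it is trivial if $\iota\ne\iota_s$.
Put $v_s=(\iota_0,0)\cdots(\iota_{s-1},0)\in Y^*$.
By induction on $s$, the section of $F_{\kappa_0}$ at $v_s$ is
\[
\ov{\lambda(\kappa_0)\cdots\lambda(\kappa_{s-1})}\;(F_{\kappa_s})^{z_s}.
\]
Consequently
\begin{equation}
\label{value}
F_{\kappa_0}(v_s)=\lambda(\kappa_0)\cdots\lambda(\kappa_{s-1})\,\omega(\kappa_s).
\end{equation}
Let $Y_0=I\times\{0\}$.
Every word in $Y_0^*$ that is not one of the $v_s$ has a prefix $v_s(\iota,0)$ with $\iota\ne\iota_s$.
So, if $\lambda$ is identically $1$, then $F_{\kappa_0}$ takes the value $1$ on all such words.

We apply this construction three times.
Let $F$ and $T$ be the functions $F_{\kappa_0}$ obtained from $(\lambda,\omega)=(\lambda_1,1)$ and $(\lambda_2,1)$, respectively.
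Let $R$ be the one obtained from $\lambda=1$ and the map $\omega$ with value $\beta_1$ on $K_*$ and $1$ elsewhere.
In addition, let $S\in\FF$ have value $\beta_2$ on $Y_0^*$ and $1$ elsewhere.

Consider the group generated by $B$, the constant functions, $\alpha(\Z^2)$, the element $S$, and the three finite families $(F_\kappa)_{\kappa\in K}$.
It is finitely generated, and by construction it contains the sections at level $k$ of its generators.
By Lemma \ref{blocks}, it is contained in a finitely generated self-similar subgroup $U$ of $W(P)$.
This group is transitive on $X$, since it contains $B$.

\smallskip

\textit{Step 4: the embedding.\/}
Write $u_n=v_{s_n}$.
By (\ref{value}) and Lemma \ref{machine}, we have $F(u_n)=f_n$ and $T(u_n)=t_n$.
The function $S$ is trivial outside $Y_0^*$, and on $Y_0^*$ the function $R$ is trivial except at the words $u_n$, where its value is $\beta_1$.
Thus $[R,S]$ has value $\beta$ at every $u_n$, and is trivial everywhere else.
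Now put
\[
h_j=\big[\,T^{-q^{2j}}F\,T^{q^{2j}},\ [F,[R,S]]\,\big]\in U\cap\FF.
\]
Then $h_j$ is also trivial outside $\{u_1,u_2,\ldots\}$.
The value of $[F,[R,S]]$ at $u_n$ is $f_n\cdot\beta f_n^{-1}\beta^{-1}$, and the second factor commutes with $B_0$.
Hence $h_j(u_n)=g_{j,n}$, by (\ref{gjn}).
We conclude that restriction to $\{u_1,u_2,\ldots\}$ is an isomorphism from $\langle h_1,h_2,\ldots\rangle$ onto $\langle g_1,g_2,\ldots\rangle$.
\end{proof}

We can now prove Theorem A, by running all algorithms at once.

\begin{proof}[Proof of Theorem A]
Enumerate the pairs $e$ consisting of an algorithm and a positive integer $r_e$, and run all these algorithms in parallel.
Whenever the algorithm of a pair $e$ outputs an integer $l$ together with an $r_e$-tuple of elements of $W_l(P)$, we record this event.
Outputs of any other form are ignored.
Infinitely many events are recorded.
Let $e_n$ be the pair and $Q_n$ the group $W_l(P)$ in the $n$th of them.

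Number the pairs $(e,i)$ with $1\le i\le r_e$ by the positive integers, in a computable way.
If $j$ is the number of $(e_n,i)$, let $g_{j,n}$ be the $i$th entry of the tuple in the $n$th event.
For all other $j$, put $g_{j,n}=1$.
These data satisfy the hypotheses of Proposition \ref{realization}, and we let $U$ be the resulting self-similar group.

Assume that (3) holds for a group $G$ with generators $x_1,\ldots,x_r$, and let $e$ be the pair formed by $r$ and the corresponding algorithm.
Send $x_i$ to $g_j$, where $j$ is the number of $(e,i)$.
In the coordinates $n$ with $e_n=e$ this defines the listed homomorphisms, and in the other coordinates it defines the trivial one.
So $G$ embeds in $\langle g_1,g_2,\ldots\rangle$, and (4) holds.

It is clear that (4) implies (1).
In a finitely generated self-similar group, the image of a vertex under a word in the generators is computed recursively from the finite table of first-level permutations and sections.
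Hence (1) implies (2).
Finally, if (2) holds then the actions of $G$ on the levels $X^n$ form a computable list of homomorphisms $G\to W_n(P)$ whose kernels intersect trivially.
Thus (2) implies (3).
\end{proof}

\begin{cor}
\label{fp}
A finitely presented group embeds in $U$ if and only if it is residually $\CC(P)$, and this happens if and only if it embeds in $W(P)$.
In particular, every finitely presented residually $p$ group embeds in a finitely generated self-similar group of automorphisms of the $p$-adic tree.
\end{cor}

\begin{proof}
Every subgroup of $W(P)$ is residually $\CC(P)$.
On the other hand, we can list all the homomorphisms from a finitely presented group to the groups $W_n(P)$, by testing the relations on all tuples.
So such a group is effectively residually $\CC(P)$ as soon as it is residually $\CC(P)$.
\end{proof}

\begin{cor}
\label{examples}
Each of the following groups embeds in a finitely generated self-similar group:
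\begin{enumerate}
\item The mapping class group of a compact oriented surface with finitely many punctures.
\item The groups $\Aut(F_n)$ and $\Out(F_n)$, where $F_n$ is free of rank $n$.
\item The fundamental group of a compact $3$-manifold.
\item A finitely generated linear group over any field.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that a finitely generated group $G$ has a normal subgroup $G_0$ of finite index which is effectively residually $p$.
The embedding $G\to G_0\wr(G/G_0)$ turns each listed homomorphism $G_0\to Q$ into a homomorphism $G\to Q\wr(G/G_0)$, and the new kernels still intersect trivially.
If $m\ge\max\{p,|G:G_0|\}$ and $P=\Sym(m)$, these wreath products lie in $\CC(P)$, and we can find embeddings of them in groups $W_l(P)$ by search.
So Theorem A applies to $G$.

The groups in (1), (2) and (3) are finitely presented and virtually residually $p$ for some prime $p$.
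See \cite{par} for mapping class groups and $\Out(F_n)$, and \cite{asc-fri} for $3$-manifold groups, and note that $\Aut(F_n)$ embeds in $\Out(F_{n+1})$.
Thus they have a subgroup $G_0$ as above, by the proof of Corollary \ref{fp}.

A group $G$ as in (4) lies in $\GL_n(R)$ for a finitely generated integral domain $R$.
Let $\mathfrak m$ be a maximal ideal of $R$, and let $p$ be the characteristic of the finite field $R/\mathfrak m$.
The finite rings $R/\mathfrak m^l$ can be computed from a finite presentation of $R$ and generators of $\mathfrak m$, and $\bigcap_l\mathfrak m^l=0$ by Krull's theorem.
The kernel $G_0$ of the reduction of $G$ modulo $\mathfrak m$ maps onto a $p$-subgroup of $\GL_n(R/\mathfrak m^l)$ for every $l$.
Hence $G_0$ is effectively residually $p$.
\end{proof}

As we next see, an embedding can always be upgraded to a direct factor.

\begin{cor}
\label{factor}
Put $V=U\wr C_m$.
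If $G$ satisfies the conditions of Theorem A, then $G\times V$ has a simple virtual endomorphism defined on a subgroup of index $m^2$.
Consequently, a finitely generated group is a direct factor of a finitely generated self-similar group if and only if it has a faithful computable action on some regular rooted tree.
\end{cor}

\begin{proof}
Fix an embedding $\theta\colon G\to U$ and a letter $x\in X$.
Since $U$ is transitive on $X$, the subgroup $H=G\times\Stab_U(x)\times U^{m-1}$ has index $m^2$ in $G\times V$.
Define a homomorphism $\phi\colon H\to G\times V$ by
\[
\phi(g;\,u_1,\ldots,u_m)=\big(1;\,(u_1)_x,\theta(g),1,\ldots,1\big).
\]
Let $N\le H$ be normal in $G\times V$, with $\phi(N)\le N$.
The projections of $N$ to the $m$ copies of $U$ are all equal to the same normal subgroup $N_0$ of $U$.
By looking at the first copy, we see that $N_0$ fixes $x$ and contains the sections of its elements at $x$.
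Since the virtual endomorphism $u\mapsto u_x$ of $U$ is simple, it follows that $N_0=1$.
By looking at the second copy, we then get $\theta(g)=1$ for every $(g;1,\ldots,1)\in N$.
Thus $N=1$.
The last assertion follows from Theorem A with $P=\Sym(X)$.
\end{proof}

The group $U$ has unsolvable word problem.
Indeed, given a Turing machine, we can write down an algorithm that outputs a non-trivial element of $P$ if the machine halts, and nothing otherwise.
The corresponding element $h_j$ is trivial exactly when the machine does not halt.
In particular, $U$ embeds neither in a group generated by a finite automaton nor in a finitely presented residually finite group, so neither requirement can be added to condition (1) of Theorem A.
Our method does not decide whether every finitely presented subgroup of $W(P)$ embeds in a \emph{finitely presented\/} self-similar group.

\section{Finite $p$-groups with a bounded number of generators}

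In this final section we prove Theorem B.
The construction above is of no use here, because a machine that runs forever produces an infinite group.
Instead, we define a bounded number of elements of a large group $W_n(C_p)$ in such a way that their sections can be recovered by taking commutators.

Let $X=\F_p$, write $W_n$ for $W_n(C_p)$, and denote the letters of a word by $x_0,x_1,\ldots$
If $f$ is a function of $x_0,\ldots,x_{a-1}$ with values in $\F_p$, let $e(a,f)\in W_{a+1}$ be the automorphism that adds $f$ to $x_a$ and changes no other letter.
Put $\tau_a=e(a,1)$.
For $a\ge 1$, the section of $e(a,f)$ at a letter $\xi$ is
\[
e\big(a-1,\,f(\xi,x_0,\ldots,x_{a-2})\big).
\]
A direct calculation shows that
\begin{equation}
\label{copy}
[\,e(a,f)^{-1},\,e(b,x_a)\,]=e(b,f)
\quad\text{whenever $a<b$.}
\end{equation}

We divide the letters into blocks of ten.
The elements $e(10n+9,f)$ for which $f$ involves none of the variables $x_{10j+9}$ generate an elementary abelian group, which we write additively.
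If $b\not\equiv 9\pmod{10}$, then $\tau_b$ normalizes this group, and the operator
\[
\partial_b\colon v\mapsto \tau_b^{-1}v\tau_b-v
\]
replaces each function $f$ by the difference $f(\ldots,x_b+1,\ldots)-f$.

Next we define the functions that we need.
Put $L_0=L_1=L_2=L_3=1$ and $L_i=L_{i-3}+L_{i-4}$ for $i\ge 4$.
This sequence is non-decreasing.
Divide the positive integers into consecutive intervals $R_0,R_1,\ldots$ of lengths $L_0,L_1,\ldots$
For $i\ge 4$, put
\[
T_i=R_{i-4}\cup R_{i-3},
\qquad
o_i=L_{i-4}+L_{i-3}+L_{i-2}+L_{i-1}.
\]
Then $T_i+o_i=R_i$.
Also, since $o_i=L_i+L_{i+2}\le L_{i+3}+L_{i+2}$, we have
\begin{equation}
\label{growth}
o_i\le L_{i+6}<o_{i+8}.
\end{equation}
Let $\ov i\in\{0,\ldots,7\}$ denote the residue of $i$ modulo $8$.
For $n\ge 1$, we define the monomial
\[
f_n=\prod_{j=0}^{n-1}x_{10j+8}^{\,p-1}\ \cdot\ \prod_{(h,i)}x_{10(n-h)+\ov i}\,,
\]
where the second product runs over the pairs with $i\ge 4$, $h\in T_i$ and $h\le n<h+o_i$.
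An integer $h\in R_j$ can lie in $T_i$ only for $i=j+3$ or $j+4$.
So the second product is finite, and its variables are all different.
Let $f_n^-$ be obtained from $f_n$ by deleting the variables $x_0,\ldots,x_9$ and lowering all the remaining indices by $10$.
Finally, put $s_i=10(o_i-1)+\ov i$ for $i\ge 4$.

\begin{lem}
\label{monomials}
With the notation above, the following hold:
\begin{enumerate}
\item If $n\in R_j$ and $j\ge 1$, then the part of $f_n$ in the variables $x_0,\ldots,x_9$ is $x_{\ov{j+3}}\,x_{\ov{j+4}}\,x_8^{\,p-1}$.
\item If $n\in R_i$ and $i\ge 4$, then $f_{n-1}=x_{s_i}f_n^-$, and $x_{s_i}$ does not occur in $f_n^-$.
\item Let $i\ge 4$, and let $n\in R_j$ with $j\equiv i$ or $j\equiv i-1\pmod 8$.
If $x_{s_i}$ occurs in $f_n$, then $n+1\in R_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The pairs that contribute to the first block are those with $h=n$, namely $(n,j+3)$ and $(n,j+4)$.

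(2) The first products in $f_{n-1}$ and $f_n^-$ agree.
A pair $(h,i')$ contributes to $f_{n-1}$ when $h<n\le h+o_{i'}$, and it contributes the same variable to $f_n^-$ when $h<n<h+o_{i'}$.
So the two monomials differ by the pairs with $h+o_{i'}=n$.
Since $T_{i'}+o_{i'}=R_{i'}$, the only such pair is $(n-o_i,i)$, and its variable is $x_{s_i}$.
It occurs only once in $f_{n-1}$, as noted above.

(3) Suppose that the pair $(h,i')$ contributes $x_{s_i}$ to $f_n$.
Then $i'\equiv i\pmod 8$ and $n-h=o_i-1<o_{i'}$.
By (\ref{growth}), we have $i'\ge i$.
If $i'\ge i+8$, then $o_i\le L_{i'-2}$, again by (\ref{growth}), and consequently
\[
n\in T_{i'}+(o_i-1)\subseteq R_{i'-4}\cup R_{i'-3}\cup R_{i'-2}.
\]
This contradicts the assumption on $j$.
Hence $i'=i$, and $n+1=h+o_i\in R_i$.
\end{proof}

Fix $r\ge 8$, and let $N$ be the largest element of $R_r$.
For $c=0,\ldots,7$, put
\[
v_c=\sum_{\substack{1\le j\le r\\ \ov j=c}}\ \sum_{n\in R_j}e(10n+9,f_n).
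\]
For $0\le\ell\le 10$, let $v_{c,\ell}$ be the section of $v_c$ at the word $1\ldots 1$ of length $\ell$.
We define $G_r$ to be the group generated by $W_{40}$, the elements $\tau_a$ with $a\le 10N+9$, and the eighty elements $v_{c,\ell}$ with $0\le c\le 7$ and $0\le\ell\le 9$.
It is contained in $W_{10N+10}$, so it is a finite $p$-group.

\begin{pro}
\label{closed}
The group $G_r$ is self-similar.
\end{pro}

\begin{proof}
The first-level sections of the elements of $W_{40}$ and of the $\tau_a$ clearly lie in $G_r$.
By Lemma \ref{monomials}(1), all the monomials in $v_c$ have the same part in the variables $x_0,\ldots,x_9$.
Hence, for $\ell\le 9$, every first-level section of $v_{c,\ell}$ is a power of $v_{c,\ell+1}$.
It only remains to see that $G_r$ contains
\[
v_{c,10}=\sum_{\substack{1\le j\le r\\ \ov j=c}}w_j,
\quad\text{where}\quad
w_j=\sum_{n\in R_j}e\big(10(n-1)+9,f_n^-\big).
\]
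If $j\le 3$, then $R_j=\{j+1\}$ and $w_j\in W_{40}$.
Now let $4\le i\le r$.
For every $n\in R_i$ we have $n-1\in R_{i-1}\cup R_i$, so the term with monomial $f_{n-1}$ appears in $v_{\ov i}+v_{\ov{i-1}}$.
By Lemma \ref{monomials}(2), the operator $\partial_{s_i}$ turns this monomial into $f_n^-$.
By Lemma \ref{monomials}(3), it kills all the other terms of $v_{\ov i}+v_{\ov{i-1}}$.
Thus
\[
w_i=\partial_{s_i}\big(v_{\ov i}+v_{\ov{i-1}}\big).
\]
Since $o_i\le N$, we have $\tau_{s_i}\in G_r$, and therefore $w_i\in G_r$.
\end{proof}

\begin{lem}
\label{gates}
Let $0\le a\le 10N+9$.
Then $G_r$ contains $e(a,f)$ for every function $f$ of those variables $x_{a-21},x_{a-31},x_{a-41},\ldots$ that have non-negative index.
\end{lem}

\begin{proof}
Since $G_r$ is self-similar, it suffices to deal with $a=10N+9$, as the other cases follow by taking sections.
The variable $x_{10(N-1)+8}$ occurs in $f_N$, but not in $f_n$ for $n<N$.
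Apply to $v_{\ov r}$ the operator $\partial_{10(N-1)+8}$ a total of $p-1$ times, and then apply $\partial_b$ once for each variable $x_b$ in the second product defining $f_N$.
Since $(p-1)!=-1$ in $\F_p$, this shows that
\[
e\Big(10N+9,\ -\prod_{j=0}^{N-2}x_{10j+8}^{\,p-1}\Big)\in G_r.
\]
The iterated differences of $x^{p-1}$ span all functions $\F_p\to\F_p$.
So the iterated differences of this monomial span all functions of $x_8,x_{18},\ldots,x_{10N-12}$, and the result follows.
\end{proof}

Every finite $p$-group embeds in some $W_n$, and $N$ tends to infinity with $r$.
So the next result completes the proof of Theorem B.

\begin{thm}
\label{finite}
We have $d(G_r)\le 120$.
If $210(n-1)\le 10N+9$, then $G_r$ contains a copy of $W_n$.
\end{thm}

\begin{proof}
Let $21\le a\le 10N+9$.
Then $e(a,x_{a-21})\in G_r$ by Lemma \ref{gates}, and (\ref{copy}) gives
\[
\tau_a=[\,\tau_{a-21}^{-1},\,e(a,x_{a-21})\,]\in G_r'.
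\]
Since $G_r$ is a finite $p$-group, these elements lie in its Frattini subgroup, and they can all be removed from the generating set.
The remaining $\tau_a$ belong to $W_{40}$, which has $40$ generators.
Hence $d(G_r)\le 40+80$.

Now let $b=210j$ with $1\le j\le n-1$, and let $f$ be any function of $x_0,x_{210},\ldots,x_{b-210}$.
By Lemma \ref{gates}, we have $e(b-189,f)\in G_r$.
By applying (\ref{copy}) nine times, with the elements $e(a+21,x_a)$ for $a=b-189,b-168,\ldots,b-21$, we get $e(b,f)\in G_r$.
Together with $\tau_0$, these elements $e(b,f)$ generate the iterated wreath product $W_n$ acting on the letters $x_0,x_{210},\ldots,x_{210(n-1)}$.
\end{proof}

\begin{cor}
For every prime $p$, there are infinitely many self-similar finite $p$-groups with at most $120$ generators.
Their rank, exponent, nilpotency class and derived length are all unbounded.
\end{cor}

\begin{proof}
None of these invariants increases on passing to a subgroup, and all of them are unbounded on the groups $W_n$.
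\end{proof}

We have not tried to optimize the constant in Theorem B, and we do not know its least possible value.

\begin{thebibliography}{99}

\bibitem{aan-coh}
S.~Aanderaa and D.\,E.~Cohen,
Modular machines, the word problem for finitely presented groups and Collins' theorem,
in \textit{Word Problems II}, North-Holland, 1980, 1--16.

\bibitem{ADO}
M.\,R.~Almeida, A.\,C.~Dantas and A.\,S.~de Oliveira-Tosti,
On the self-similarity of permutational wreath products and their embedding into finitely presented simple groups,
arXiv:2609.01868.

\bibitem{asc-fri}
M.~Aschenbrenner and S.~Friedl,
$3$-manifold groups are virtually residually $p$,
\textit{Mem. Amer. Math. Soc.} \textbf{225} (2013), no.~1058.

\bibitem{BFFV}
A.~Babai, Kh.~Fathalikhani, G.\,A.~Fern\'andez-Alcober and M.~Vannacci,
On self-similar finite $p$-groups,
arXiv:1603.04879.

\bibitem{BGS}
L.~Bartholdi, R.\,I.~Grigorchuk and Z.~\v{S}uni\'c,
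Branch groups,
in \textit{Handbook of Algebra}, vol.~3, North-Holland, 2003, 989--1112.

\bibitem{bar-mit}
L.~Bartholdi and I.~Mitrofanov,
The word and order problems for self-similar and automata groups,
\textit{Groups Geom. Dyn.} \textbf{14} (2020), 705--728.

\bibitem{ber-sid}
A.~Berlatto and S.~Sidki,
Virtual endomorphisms of nilpotent groups,
\textit{Groups Geom. Dyn.} \textbf{1} (2007), 21--46.

\bibitem{bru-sid1}
A.\,M.~Brunner and S.~Sidki,
On the automorphism group of the one-rooted binary tree,
\textit{J. Algebra} \textbf{195} (1997), 465--486.

\bibitem{bru-sid2}
A.\,M.~Brunner and S.~Sidki,
The generation of $\GL(n,\Z)$ by finite state automata,
\textit{Internat. J. Algebra Comput.} \textbf{8} (1998), 127--139.

\bibitem{dan-mel}
A.\,C.~Dantas and E.~de Melo,
Exponent of self-similar finite $p$-groups,
arXiv:1905.12482.

\bibitem{gil}
P.~Gillibert,
An automaton group with undecidable order and Engel problems,
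\textit{J. Algebra} \textbf{497} (2018), 363--392.

\bibitem{gri}
R.\,I.~Grigorchuk,
Degrees of growth of finitely generated groups and the theory of invariant means,
\textit{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{48} (1984), 939--985.

\bibitem{hig}
G.~Higman,
Subgroups of finitely presented groups,
\textit{Proc. Roy. Soc. London Ser. A} \textbf{262} (1961), 455--475.

\bibitem{koc}
D.\,H.~Kochloukova,
Self-similarity of the generalized Baumslag--Solitar groups,
arXiv:2603.14556.

\bibitem{koc-lui}
D.\,H.~Kochloukova and M.~de Sousa Luiz,
Non self-similar metabelian groups,
arXiv:2509.05798.

\bibitem{nek}
V.~Nekrashevych,
\textit{Self-Similar Groups},
Mathematical Surveys and Monographs 117, American Mathematical Society, 2005.

\bibitem{neu-neu}
B.\,H.~Neumann and H.~Neumann,
Embedding theorems for groups,
\textit{J. London Math. Soc.} \textbf{34} (1959), 465--479.

\bibitem{nos-sno}
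F.~Noseda and I.~Snopce,
On self-similarity of $p$-adic analytic pro-$p$ groups of small dimension,
\textit{J. Algebra} \textbf{540} (2019), 317--345.

\bibitem{par}
L.~Paris,
Residual $p$ properties of mapping class groups and surface groups,
\textit{Trans. Amer. Math. Soc.} \textbf{361} (2009), 2487--2507.

\bibitem{rau}
E.~Rauzy,
Obstruction to a Higman embedding theorem for residually finite groups with solvable word problem,
arXiv:2002.02540.

\bibitem{sun}
Z.~\v{S}uni\'c,
Finite self-similar $p$-groups with abelian first level stabilizers,
\textit{Internat. J. Algebra Comput.} \textbf{21} (2011), 355--364.

\bibitem{wei-zal}
A.\,Y.~Weiss Behar and D.~Zalaznik,
Self-similarity of $p$-adic groups,
arXiv:2312.12944.

\bibitem{wil}
J.\,S.~Wilson,
Embedding theorems for residually finite groups,
\textit{Math. Z.} \textbf{174} (1980), 149--157.

\bibitem{zar}
M.\,C.\,B.~Zaremsky,
Embedding finitely presented self-similar groups into finitely presented simple groups,
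arXiv:2405.09722.

\end{thebibliography}

\end{document}
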